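\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\title{A short proof of the Littlewood--Offord inequality for distributions with bounded atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent random vectors in $\R^d$, none of which has an atom of mass greater than $\alpha$. For even $n$, Ju\v skevi\v cius and Kurauskas found the largest possible value of $\pr(X_1+\cdots+X_n=x)$. We give a short proof of their theorem that quotes nothing beyond the Cauchy--Schwarz inequality. The main observation is that, for the distributions that matter, the difference of two independent copies is a mixture of uniform distributions on sets of odd size, with sizes and weights that depend only on $\alpha$.

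The proof needs no rearrangement inequality, no comparison of peakedness, no reduction to the integers and no approximation argument.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random vectors in $\R^d$, and suppose that none of them takes any single value with probability greater than $\alpha$. This note concerns the largest probability with which their sum can take a single value.

The question goes back to the Littlewood--Offord problem, in which each $X_i$ is uniform on two points. The answer there is $\binom{n}{\lfloor n/2\rfloor}2^{-n}$, by the theorems of Erd\H{o}s \cite{Erdos} on the line and Kleitman \cite{Kleitman} in higher dimensions. Ju\v skevi\v cius and Kurauskas \cite{JK} gave the answer for arbitrary distributions, every $\alpha$ and every even $n$. Our goal is a simpler proof of their theorem.

We begin with the tool on which the proof rests. An \emph{interval} will mean a finite non-empty set of consecutive integers, and it is \emph{centred} if it has the form $\{-r,\ldots,r\}$. We write $\ind_A$ for the indicator function of a set $A$, put $\delta=\ind_{\{0\}}$, and denote convolution by $*$. For functions $f$ on $\R^d$ and $g$ on $\Z$, write $f\preceq g$ if there are finite (possibly empty) decompositions
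\[
f=\sum_i c_i\ind_{C_i},\qquad g=\sum_i c_i\ind_{K_i},
\]
in which $c_i\ge0$, each $K_i$ is a centred interval, and $|C_i|=|K_i|$. This relation is preserved by non-negative linear combinations. Since every centred interval contains the origin,
\begin{equation}\label{eq.zero}
f\preceq g\quad\text{implies}\quad f(0)\le\sum_i c_i=g(0).
\end{equation}

\begin{lemma}\label{lem.peel}
Let $A,B\subset\R^d$, and let $I,J$ be intervals with $|I|=|A|$ and $|J|=|B|$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ind_A*\ind_B\preceq\ind_I*\ind_J$, provided that $I+J$ is centred;
\item $\ind_A*\ind_{-A}-\delta\preceq\ind_I*\ind_{-I}-\delta$.
\end{enumerate}
\end{lemma}

We call this the ``peeling lemma'', because it is proved by removing one row and one column from $A\times B$ at a time. That step is the one used by de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK} to build symmetric chain decompositions. Part (a) has the following consequence.

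\begin{corollary}\label{cor.conv}
If $f_1\preceq g_1$ and $f_2\preceq g_2$, then $f_1*f_2\preceq g_1*g_2$.
\end{corollary}

We now state the theorem. Given $\alpha\in(0,1)$, write
\[
\alpha^{-1}=k+\theta,\qquad k=\lfloor\alpha^{-1}\rfloor\ge1,\quad 0\le\theta<1.
\]
Let $U^\alpha$ take each of the values $0,\ldots,k-1$ with probability $\alpha$, and the value $k$ with the remaining probability $1-k\alpha=\theta\alpha$.

\begin{theorem}[{\cite[Theorem 1]{JK}}]\label{thm.main}
Suppose that $\alpha\in(0,1)$, that $n\ge2$ is even, and that the independent random vectors $X_1,\ldots,X_n$ in $\R^d$ satisfy $\pr(X_i=t)\le\alpha$ for all $i$ and all $t\in\R^d$. Then for every $x\in\R^d$
\[
\pr(X_1+\cdots+X_n=x)\le\pr(U^\alpha_1-U^\alpha_2+\cdots+U^\alpha_{n-1}-U^\alpha_n=0),
\]
where $U^\alpha_1,\ldots,U^\alpha_n$ are independent copies of $U^\alpha$.
\end{theorem}

The $X_i$ need not be discrete or identically distributed. Equality holds for $x=0$ and $X_i=(-1)^{i+1}U_i^\alpha v$, where $v$ is any non-zero vector. For even $n$, the case $\alpha\ge\frac12$ answers a question of Fox, Kwan and Sauermann \cite{FKS} on weighted sums of Bernoulli random variables.

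Section~2 contains the proofs of Lemma~\ref{lem.peel} and Corollary~\ref{cor.conv}. In Section~3 we compare our argument with earlier work and prove Theorem~\ref{thm.main}. Section~4 contains two remarks that the proof does not use.

\section{Proof of the peeling lemma}

We order $\R^d$ lexicographically. All that matters is that this order is total and invariant under translations.

\begin{proofof}{Lemma~\ref{lem.peel}}
Let $a=\min A$ and $b=\max B$, and put $A_1=A\setminus\{a\}$ and $B_1=B\setminus\{b\}$. The pairs of $A\times B$ outside $A_1\times B_1$ have distinct sums, because the points of $a+B$ are at most $a+b$ and those of $A_1+b$ are greater than $a+b$. If $C$ is the set of these sums, then
\begin{equation}\label{eq.peelA}
\ind_A*\ind_B=\ind_C+\ind_{A_1}*\ind_{B_1},\qquad |C|=|A|+|B|-1.
\end{equation}
Do the same with $I$ and $J$. The $|I|+|J|-1$ distinct sums now fill the interval $I+J$, so
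\begin{equation}\label{eq.peelI}
\ind_I*\ind_J=\ind_{I+J}+\ind_{I_1}*\ind_{J_1}.
\end{equation}

In part (a) we have $\ind_C\preceq\ind_{I+J}$. If $A_1$ or $B_1$ is empty, the last terms of \eqref{eq.peelA} and \eqref{eq.peelI} both vanish. Otherwise $I_1$ and $J_1$ are intervals, and $I_1+J_1$ is $I+J$ with its two endpoints deleted, so it is again centred. Thus (a) follows by induction on $|A|$.

In part (b) both sides vanish if $|A|=1$. If $|A|>1$, take $B=-A$ and $J=-I$. Then $I+J$ is centred, $B_1=-A_1$ and $J_1=-I_1$. Subtracting $\delta$ from both sides of \eqref{eq.peelA} and \eqref{eq.peelI} gives the inductive step.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor.conv}}
Expand both convolutions by bilinearity. The sum of two centred intervals is centred, so Lemma~\ref{lem.peel}(a) applies to each pair of corresponding terms.
\end{proofof}

\section{Random vectors with bounded atoms}

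When $\alpha^{-1}$ is an integer, the sharp bound is due to Rogozin \cite{Rogozin}; see also Leader and Radcliffe \cite{LR} and Lev \cite{Lev}. The difficulty for other $\alpha$ comes from the light atom, of mass $\theta\alpha$. Two results based on chains and antichains come close to dealing with it. Madiman, Wang and Woo \cite{MWW} treat integer summands whose atoms, read from left to right, have log-concave masses. This excludes a light atom lying between two heavy ones. Ju\v skevi\v cius \cite{J} splits each summand into uniform distributions on $k$ and $k+1$ points, and obtains the sharp bound for concentration on intervals. For point probabilities that splitting is wasteful, since the two intervals $\{0,\ldots,k-1\}$ and $\{0,\ldots,k\}$ that make up $U^\alpha$ have different centres.

The only earlier proof of Theorem~\ref{thm.main} that we know is the one in \cite{JK}. It passes to the integers by a result of Ushakov \cite{Ushakov}, to finite supports by truncation, to extreme points by the Krein--Milman theorem, and to a single distribution by an iterative ``balancing lemma''. Its core consists of two applications of Gabriel's rearrangement inequality (\cite{Gabriel}, \cite[Theorem 374]{HLP}) and a discrete form of Birnbaum's theorem on peakedness.

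We keep two ideas from that proof, each in a form that takes a few lines. One is the passage to extreme points (Lemma~\ref{lem.ext}). The other is the splitting of the sum into halves, which is the basic step of the balancing lemma and which we use only once. The core is replaced by the identity \eqref{eq.key} below. It shows that the problem of the two centres disappears if we subtract an independent copy first and split into uniform distributions afterwards. To our knowledge this step is new.

We write $p_Y(t)=\pr(Y=t)$, and a prime denotes an independent copy. Call a random vector $Y$ \emph{extremal} if
\begin{equation}\label{eq.ext}
p_Y=\alpha\big(\ind_A+\theta\ind_{\{y\}}\big),\qquad\text{where } |A|=k \text{ and } y\notin A.
\end{equation}
The reduction to such vectors is known \cite{JK,MMX}. We prove it directly by the usual ``bathtub'' argument, which places the mass where it gains the most.

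\begin{lemma}\label{lem.ext}
Let $X$ and $Z$ be independent random vectors in $\R^d$ with $p_X\le\alpha$, and let $x\in\R^d$. Then $\pr(X+Z=x)\le\pr(Y+Z=x)$ for some extremal $Y$ independent of $Z$.
\end{lemma}

\begin{proof}
The function $h(t)=\pr(Z=x-t)$ is non-negative and summable, so it has a maximum on every non-empty set. Choose $k+1$ points in turn, each maximizing $h$ among the points not yet chosen. Let $A$ consist of the first $k$, let $y$ be the last, and define $Y$ by \eqref{eq.ext}. The function $h-h(y)$ is non-negative on $A$ and non-positive elsewhere. Hence
\[
\pr(X+Z=x)=\E h(X)\le h(y)+\alpha\sum_{a\in A}\big(h(a)-h(y)\big)=\E h(Y),
\]
and $\E h(Y)=\pr(Y+Z=x)$.
\end{proof}

\begin{lemma}\label{lem.diff}
If $Y$ is extremal, then $p_{Y-Y'}\preceq p_{U_1^\alpha-U_2^\alpha}$.
\end{lemma}

\begin{proof}
Let $A$ and $y$ be as in \eqref{eq.ext}, and put $D=A\cup\{y\}$. Expanding the convolutions gives
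\begin{align*}
\alpha^{-2}p_{Y-Y'}&=\ind_A*\ind_{-A}+\theta(\ind_{A-y}+\ind_{y-A})+\theta^2\delta,\\
\ind_D*\ind_{-D}&=\ind_A*\ind_{-A}+(\ind_{A-y}+\ind_{y-A})+\delta.
\end{align*}
Eliminating the middle term, we get
\begin{equation}\label{eq.key}
\begin{split}
\alpha^{-2}p_{Y-Y'}={}&(1-\theta)(\ind_A*\ind_{-A}-\delta)+\theta(\ind_D*\ind_{-D}-\delta)\\
&+(1-\theta+\theta^2)\delta.
\end{split}
\end{equation}
The same identity holds for $U_1^\alpha-U_2^\alpha$, with the intervals $\{0,\ldots,k-1\}$ and $\{0,\ldots,k\}$ in place of $A$ and $D$. The three coefficients are non-negative. Apply Lemma~\ref{lem.peel}(b) to the first two terms and $\delta\preceq\delta$ to the third.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.main}}
Fix $x$. Applying Lemma~\ref{lem.ext} to each summand in turn, with $Z$ the sum of the others, we may assume that all the $X_i$ are extremal. Write $n=2m$ and
\[
S=\sum_{i=1}^{m}X_i,\qquad T=\sum_{i=m+1}^{2m}X_i,\qquad W=\sum_{i=1}^{m}(U^\alpha_{2i-1}-U^\alpha_{2i}).
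\]
The vector $S-S'$ is distributed as the sum of the $m$ independent differences $X_i-X_i'$, $i\le m$. So $p_{S-S'}\preceq p_W$ by Lemma~\ref{lem.diff} and Corollary~\ref{cor.conv}, and \eqref{eq.zero} gives
\[
\sum_t p_S(t)^2=p_{S-S'}(0)\le\pr(W=0).
\]
The same bound holds for $T$. By the Cauchy--Schwarz inequality,
\[
\pr(S+T=x)=\sum_t p_S(t)\,p_T(x-t)\le\pr(W=0).\qedhere
\]
\end{proofof}

\section{Concluding remarks and an open problem}

\begin{remark}
We did not need the balancing lemma \cite[Lemma 1]{JK}, but it is of independent interest and its proof can also be shortened. Let $n$ be even, let $X_1,\ldots,X_n$ be independent discrete random vectors, and let $W_j$ be the alternating sum of $n$ independent copies of $X_j$. The lemma provides an index $j$ such that $\pr(\sum X_i=x)\le\pr(W_j=0)$ for all $x$, with equality only if $\sum X_i-x$ is distributed as $W_j$. The following doubling argument is of the kind familiar from chessboard estimates in statistical mechanics \cite{FL}.

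Consider the finitely many distributions of sums of $n$ independent terms, each distributed as one of $\pm X_1,\ldots,\pm X_n$. Let $M$ be the largest mass of an atom of any of them. Suppose that such a sum $V$ has $\pr(V=x)=M$, and split its terms in any way into two halves with sums $S$ and $T$. Both $S-S'$ and $T-T'$ are sums of the same kind, so
\[
\sum_t\big(p_S(t)-p_T(x-t)\big)^2=p_{S-S'}(0)+p_{T-T'}(0)-2M\le0.
\]
Hence $x-T$ is distributed as $S$, and $V-x$ as $S-S'$. If $r\ge1$ terms of $V$ are distributed as $X_j$ or $-X_j$, put $\min(r,n/2)$ of them in $S$. Then $S-S'$ has $\min(2r,n)$ such terms and an atom of mass $M$ at $0$. Repeating until all terms of $S$ are of this kind shows that $V-x$ is distributed as $W_j$. Thus $M=\pr(W_j=0)$ for some $j$, which proves the inequality. If equality holds, apply the same argument with this $j$ and $V=\sum X_i$.
\end{remark}

\begin{remark}
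Lemmas~\ref{lem.ext} and~\ref{lem.diff} treat one summand at a time. The proof of Theorem~\ref{thm.main} therefore also applies to unequal bounds $p_{X_i}\le\alpha_i$ that come in pairs, say $\alpha_{m+i}=\alpha_i$ for $i\le m=n/2$. The sharp bound is then $\pr(W=0)$ with $W=\sum_{i\le m}(U^{\alpha_i}_{2i-1}-U^{\alpha_i}_{2i})$.

For arbitrary $n$ and $\alpha_i$, Ju\v skevi\v cius conjectured that the largest point probability is attained by $\sum\pm U_i^{\alpha_i}$ for some choice of signs. Kurauskas \cite{K} proved this up to a factor that tends to $1$ as the variance of that sum tends to infinity. Our argument does not settle the exact conjecture, because the Cauchy--Schwarz step is in general not sharp when the two halves cannot be matched.
\end{remark}

\end{document}
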